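\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\PSLTC}{PSL(2,\mathbb{C})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bnm}{\beta_{n,m}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Three knot complements by counting edges]
{Commensurability classes with three knot complements, by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of Hoffman's theorem on surgeries of the Berge
manifold that are commensurable with exactly three knot complements. Hidden
symmetries are excluded by counting the edges of four tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

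Hyperbolic knot complements are seldom commensurable with one another (see
\cite{BBCW}, \cite{GHH}, \cite{NR}, \cite{RW}). The basic examples come from
lens space surgeries, each of which gives a cyclic cover of one knot complement
by another. For instance, the two lens space surgeries on the $(-2,3,7)$
pretzel knot \cite{FS} put three knot complements in a single commensurability
class. Reid and Walsh proposed that this is the extreme case
\cite[Conj 5.2]{RW}.

\begin{conj}
No commensurability class contains more than three hyperbolic knot complements.
\end{conj}

Boileau, Boyer, Cebanu and Walsh \cite{BBCW} proved the conjecture for knot
complements without hidden symmetries. By \cite[Prop 9.1]{NR}, these are the
ones that cover no orbifold with a rigid cusp. Hoffman found an infinite family
attaining the bound. Write $\bnm$ for the orbifold given by $(n,m)$ Dehn
filling of the unknotted cusp of the Berge manifold (see \S\ref{prelim} for
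definitions). The purpose of this paper is to give a simpler proof of his
result.

\begin{thm}[{Hoffman \cite[Thm 1.1]{H1}}]\label{mainthm}
Consider the pairs of integers $(n,m)$ with $n\geq 1$ and $\gcd(n,7)=1$. With
finitely many exceptions, $\bnm$ is a hyperbolic orbifold whose
commensurability class contains exactly three knot complements.
\end{thm}

The difficulty lies in showing that $\bnm$ covers no orbifold with a rigid
cusp. Hoffman passes to a geometric limit and then rules out the resulting
quotient of the Berge manifold. For this he uses a theorem on the cusps of
minimal arithmetic orbifolds, the classification of cusped orbifolds of small
volume, and subgroup computations in GAP.

Other routes have been found since. Chesebro, DeBlois and Mondal
\cite[Ex 5.3]{CDM} treat the cusp shape as a rational function on the
deformation variety and check that it is not constant. Arguments based on lower
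bounds for covering degrees appear in \cite[Thm 6.1]{H2}, \cite[\S 4]{CDHMMW}
and \cite{Mo1}. Mondal \cite[Thm 9.1]{Mo2} has recently excluded hidden
symmetries for every hyperbolic filling, by parametrizing the solutions of the
gluing equations and analyzing the cusp fields.

The proof given here is a count. The Berge manifold consists of four regular
ideal tetrahedra. If it covered an orbifold with one rigid and one non-rigid
cusp, at least three of its edges would join its two cusps, and four tetrahedra
leave room for only two. We never need to know how the tetrahedra are glued,
and we use no volume estimates, lists of orbifolds or computer calculations.
The passage to the limit needs only J\o rgensen's inequality. As in \cite{H1},
Berge's surgeries and the general upper bound of \cite{BBCW} are taken from the
literature.

The construction of the three knots and the plan of passing to a limit are
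Hoffman's; see \cite[Thm 2.6]{CDHMMW} for a general form of the latter. The use
of invariant horoball packings follows \cite{GHH} and \cite{HMW}. The work
closest to our count is \cite{Mo1}. There Mondal, building on an observation of
Hoffman, looks for order three symmetries of a horoball packing that fix no
horoball of a filled cusp, and excludes them by examining the packing with
SnapPy. The count replaces that examination.

In \S\ref{prelim} we state the results we quote and carry out the count. The
three knot complements are constructed in \S\ref{cyclic}, and
Theorem \ref{mainthm} is proved in \S\ref{mainproof}. In \S\ref{remarks} we
note what the argument gives for other manifolds.

\section{Preliminaries}\label{prelim}

\subsection{}\label{prelim_com}
All orbifolds are orientable, and a \emph{hyperbolic} orbifold is the quotient
of $\Hth$ by a lattice in $\PSLTC$. Two such orbifolds are \emph{commensurable}
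if some orbifold finitely covers both. By a theorem of Margulis \cite{Ma}, a
non-arithmetic commensurability class has a \emph{minimal orbifold}, which
every member of the class covers. By \cite[Thm 2]{Re}, the only knot in $S^3$
with arithmetic complement is the figure eight knot.

\subsection{}\label{prelim_cusps}
Let $v$ be a parabolic fixed point of a lattice $\Delta$. The stabilizer
$\Delta_v$ preserves each horosphere centered at $v$ and acts on it by
translations and rotations. The corresponding cusp of $\Hth/\Delta$ is
\emph{rigid} if $\Delta_v$ contains a rotation of order $3$ or $4$, that is, if
its cross section is $S^2(3,3,3)$, $S^2(2,3,6)$ or $S^2(2,4,4)$. Otherwise the
cross section is a torus or $S^2(2,2,2,2)$, and every rotation in $\Delta_v$
has order at most $2$.

\begin{thm}[{\cite[Thm 1.2]{BBCW}}]\label{upperbound}
If the minimal orbifold of a non-arithmetic commensurability class has a single
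cusp, and this cusp is not rigid, then the class contains at most three knot
complements.
\end{thm}

\subsection{}\label{bergeDef}
The \emph{Berge manifold} $B$ is the complement of the link
$U\cup K\subset S^3$ drawn in \cite[Fig 1]{H1}. The component $U$ is unknotted,
and the linking number is $7$. On either component, $(p,q)$ filling kills
$p\mu+q\lambda$, where $\mu$ and $\lambda$ are the standard meridian and
longitude. The core of the filling has cone angle $2\pi/\gcd(p,q)$. We use two
known properties of $B$.

\begin{enumerate}
\item[(B1)] In the exterior of $U\cup K$, filling $K$ along any of $(1,0)$,
$(18,1)$, $(19,1)$ gives a solid torus (\cite[Cor 2.9]{Be}; the slopes are
those of the pretzel knot $K$, see \cite{FS} and \cite[\S 2.3]{H1}).
\item[(B2)] $B$ is hyperbolic and is triangulated by four regular ideal
tetrahedra (see \cite{FGGTV}).
\end{enumerate}

Write $B=\Hth/\Gamma$. We use the Hyperbolic Dehn Surgery Theorem
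(\cite[Thm 5.8.2]{Th}, \cite[Thm 5.3]{DM}) in the following form. For all but
finitely many $(n,m)$, the orbifold $\bnm$ is hyperbolic with one cusp, and the
core of the filling is a closed geodesic. Moreover
$\bnm=\Hth/\rho_{n,m}(\Gamma)$, where the holonomy representations
$\rho_{n,m}\colon\Gamma\to\PSLTC$ can be chosen so that $\rho_{n,m}(g)\to g$
for every $g\in\Gamma$ as $|n|+|m|\to\infty$.

\subsection{}\label{count}
The triangulation in (B2) lifts to a tessellation $\T$ of $\Hth$ by regular
ideal tetrahedra. Its vertices are the parabolic fixed points of $\Gamma$, and
they form two $\Gamma$-orbits, one for each cusp. Call an edge \emph{mixed} if
its ends lie in different orbits. Mixed edges exist because the graph of
vertices and edges of $\T$ is connected.

Each vertex $v$ has a standard horoball $H_v$. To define it, choose upper
half-space coordinates in which $v=\infty$ and the neighbors of $v$ form the
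triangular lattice $\Z[e^{2\pi i/3}]$, and take the points of height at least
$1$. Then $\gamma H_v=H_{\gamma v}$ for $\gamma\in\Gamma$. In these coordinates
the horoballs of the neighbors of $v$ have diameter $1$, so they touch $H_v$.
The faces opposite $v$ lie on hemispheres of radius $1/\sqrt3$, so $H_v$ meets
only those tetrahedra that have $v$ as a vertex. Hence, for distinct vertices
$v$ and $w$,
\begin{equation}\label{touch}
v \text{ and } w \text{ span an edge of } \T
\quad\Longleftrightarrow\quad H_v\cap H_w\neq\emptyset .
\end{equation}

\begin{lem}\label{coveringLemma}
Let $\Delta$ be a discrete subgroup of $\PSLTC$ containing $\Gamma$. If one
cusp of $\Hth/\Delta$ is rigid, then all of its cusps are rigid.
\end{lem}

\begin{proof}
Since $\Gamma$ is a lattice, $d=[\Delta:\Gamma]$ is finite, and the two groups
have the same parabolic fixed points. Suppose that $\Hth/\Delta$ has both a
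rigid and a non-rigid cusp. Then the two $\Gamma$-orbits of vertices are also
the $\Delta$-orbits.

First, $\Delta$ permutes the edges of $\T$. Given $g\in\Delta$ and a vertex
$v$, choose $\gamma\in\Gamma$ with $\gamma v=gv$. Then
$\gamma^{-1}g\in\Delta_v$ preserves $H_v$, so $gH_v=\gamma H_v=H_{gv}$. By
\eqref{touch}, $g$ takes edges to edges, and hence mixed edges to mixed edges.

In particular, $\Delta_v$ preserves the triangular lattice of neighbors of $v$,
so it contains no rotation of order $4$. The rigid cusp therefore gives an
element of order $3$ in $\Delta$. As $\Gamma$ is torsion free, every finite
subgroup of $\Delta$ acts freely on the $d$ cosets $\Gamma\backslash\Delta$.
Thus $3$ divides $d$.

Now let $e$ be a mixed edge and let $F$ be its stabilizer in $\Delta$. The
group $F$ fixes both ends of $e$ and preserves their horoballs, so it consists
of rotations about $e$. One end belongs to the non-rigid cusp, so $|F|\leq 2$.
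The number of edges of $B$ in the image of the orbit $\Delta e$ is
$$|\Gamma\backslash\Delta/F|=d/|F|,$$
which is a positive multiple of $3$. So $B$ has at least three mixed edges.

All dihedral angles are $\pi/3$, so these account for at least $3\cdot 6=18$
edges of the four tetrahedra. But a tetrahedron with $k$ vertices in the first
orbit has $k(4-k)\leq 4$ mixed edges, so the four tetrahedra have at most $16$.
This is a contradiction.
\end{proof}

\section{Cyclic Covers of $\bnm$}\label{cyclic}

This section supplies the three knot complements. The construction is that of
\cite[Lem 3.1]{H1}, with a direct argument in place of the Orbifold Theorem.

\begin{lem}\label{threeKnots}
If $\gcd(n,7)=1$, then $\bnm$ has three finite covers, of different degrees,
that are complements of knots in $S^3$.
\end{lem}

\begin{proof}
Let $(p,q)$ be one of the slopes in (B1), and let $O$ be the $(p,q)$ filling of
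$\bnm$. Put $r=\gcd(n,m)$. Then $O$ is the union of a solid torus $V$ and a
solid torus $W$ whose core has cone angle $2\pi/r$. If $c$ is the meridian of
$W$, then $\pi_1^{orb}(O)=\pi_1(V)/\langle c^r\rangle$. This group is cyclic,
so we can compute it in homology. The meridians $\mu_U,\mu_K$ are a basis of
$H_1(B)$, with $\lambda_U=7\mu_K$ and $\lambda_K=7\mu_U$. Therefore
$$\pi_1^{orb}(O)=H_1(B)/\langle\, n\mu_U+7m\mu_K,\ 7q\mu_U+p\mu_K\,\rangle .$$
Put $N=|np-49mq|$. For $p=1,18,19$ we have $N\equiv\pm n,\pm 3n,\pm 2n \pmod 7$
respectively. So the three values of $N$ are distinct and prime to $7$. In
particular $N\neq 0$, and $\pi_1^{orb}(O)$ has order $N$.

It follows that $c$ is non-trivial in $\pi_1(V)\cong\Z$, so it has order
exactly $r$ in $\pi_1^{orb}(O)$. Hence the universal cover of $O$ is a
manifold. Since the torus $\partial V$ carries all of $\pi_1^{orb}(O)$, the
preimages of $V$ and $W$ are connected, and so each is a solid torus. A simply
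connected manifold with a genus one Heegaard splitting is $S^3$.

The preimage of $\bnm$ in $S^3$ is the complement of a link. The number of its
components is the index of the image of $\langle\mu_K,\lambda_K\rangle$ in
$\pi_1^{orb}(O)$. This index divides $N$, and it also divides
$[H_1(B):\langle\mu_K,\lambda_K\rangle]=7$. So the link is a knot, whose
complement covers $\bnm$ with degree $N$.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

We first transfer Lemma \ref{coveringLemma} from $B$ to its fillings. The proof
that the limit group is discrete is a standard argument of J\o rgensen (see
\cite{Jo}, \cite{JK}).

\begin{prop}\label{noRigid}
Only finitely many of the hyperbolic orbifolds $\bnm$ cover an orbifold with a
rigid cusp.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence $\rho_j=\rho_{n_j,m_j}$ with
$|n_j|+|m_j|\to\infty$, and there are lattices $\Delta_j\supset\rho_j(\Gamma)$
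such that the single cusp of $\Hth/\Delta_j$ is rigid.

Choose coordinates in which $\infty$ belongs to the knotted cusp of $B$. After
conjugating by elements that tend to the identity, we may assume that each
parabolic group $\rho_j(\Gamma_\infty)$ fixes $\infty$. Then $\Delta_j$
contains a rotation $R_j(z)=\zeta_jz+c_j$ of order $3$ or $4$. A basis of the
translation lattice $\rho_j(\Gamma_\infty)$ converges to a basis of
$\Gamma_\infty$, so by composing $R_j$ with a translation in this lattice we
may keep $c_j$ bounded. On a subsequence, $R_j$ converges to a rotation $R$ of
order $3$ or $4$ fixing $\infty$. Put $\Delta=\langle\Gamma,R\rangle$. Every
element of $\Delta$ is a limit of elements $g_j\in\Delta_j$, since this is true
of the generators.

We claim that the identity has an open neighborhood $\mathcal N$ such that
\begin{equation}\label{uniform}
\Delta_j\cap\mathcal N=\{1\}\quad\text{for all large } j.
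\end{equation}
J\o rgensen's inequality \cite{Jo} states that
$|\tr^2k-4|+|\tr[k,x]-2|\geq 1$ whenever $\langle k,x\rangle$ is discrete and
non-elementary. Fix loxodromic elements $a,b\in\Gamma$ with no common fixed
point. For large $j$, the elements $\rho_j(a)$ and $\rho_j(b)$ have the same
properties, and they stay in a compact set. Choose $\mathcal N$ so small that
it contains no involution and that the inequality fails for all
$k\in\mathcal N$ and all $x$ in this compact set. If
$k\in\Delta_j\cap\mathcal N$, then $\langle k,\rho_j(a)\rangle$ and
$\langle k,\rho_j(b)\rangle$ are elementary, so $k$ preserves the axes of
$\rho_j(a)$ and $\rho_j(b)$. Then $k^2$ fixes their four endpoints, so $k^2=1$
and $k=1$. This proves \eqref{uniform}.

It follows that $\Delta\cap\mathcal N=\{1\}$, so $\Delta$ is discrete. Its cusp
at $\infty$ is rigid. Let $h\in\Gamma$ be a parabolic element whose fixed point
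$u$ belongs to the unknotted cusp. By Lemma \ref{coveringLemma}, $\Delta_u$
contains a rotation $S$ of order $3$ or $4$. Thus $ShS^{-1}$ commutes with $h$
and is different from $h^{\pm1}$.

Choose $S_j\in\Delta_j$ with $S_j\to S$, and put $h_j=\rho_j(h)$. The
commutator of $h_j$ and $S_jh_jS_j^{-1}$ tends to the identity, so by
\eqref{uniform} these two elements commute for large $j$. Now $h_j$ fixes both
ends of a lift of the core geodesic, and $h_j^2\to h^2\neq 1$. So for large $j$
there are coordinates in which $h_j(z)=tz$ with $t\neq\pm1$. An element that
commutes with this map has the form $z\mapsto t'z$, and it is conjugate to
$h_j$ only if $t'=t^{\pm1}$. Hence $S_jh_jS_j^{-1}=h_j^{\pm1}$. In the limit
$ShS^{-1}=h^{\pm1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \S\ref{bergeDef} and Proposition \ref{noRigid}, after discarding finitely
many pairs we may assume that $\bnm$ is hyperbolic and covers no orbifold with
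a rigid cusp. Lemma \ref{threeKnots} gives three knot complements in its
commensurability class. They have different volumes, so they are pairwise
non-homeomorphic. In particular, one of them is not the figure eight knot
complement, and the class is non-arithmetic. Its minimal orbifold is covered by
$\bnm$, so it has a single cusp, which is not rigid. By
Theorem \ref{upperbound}, the class contains no fourth knot complement.
\end{proof}

\section{Remarks}\label{remarks}

Lemma \ref{coveringLemma} contains the covering lemma of \cite[\S 2.4]{H1},
where the non-rigid cusp is a torus, and it also allows that cusp to be
$S^2(2,2,2,2)$. The number of tetrahedra entered only in the last paragraph of
its proof, so the same argument gives a criterion for other manifolds.

\begin{thm}\label{general}
Let $M$ be a hyperbolic manifold with two cusps, triangulated by regular ideal
tetrahedra. Suppose that the number of edges joining one cusp to the other is
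not divisible by $3$. Then only finitely many hyperbolic orbifold fillings of
either cusp of $M$ cover an orbifold with a rigid cusp.
\end{thm}

\begin{proof}
Suppose that $M$ covers an orbifold $\Hth/\Delta$ with a rigid and a non-rigid
cusp. The proof of Lemma \ref{coveringLemma} shows that each $\Delta$-orbit of
mixed edges projects to a set of edges of $M$ whose size is a multiple of $3$.
These sets partition the mixed edges of $M$, contrary to the hypothesis. So
Lemma \ref{coveringLemma} holds for $M$. The proof of
Proposition \ref{noRigid} uses only that lemma and the Hyperbolic Dehn Surgery
Theorem.
\end{proof}

The hypothesis holds whenever $M$ has four tetrahedra, since there are then one
or two mixed edges. Thus Theorem \ref{general} applies to the complement of the
link $6^2_2$ and recovers the finiteness result for that link in \cite{CDM}.

Like the original proof, the one given here does not identify the exceptional
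pairs $(n,m)$. Mondal's result \cite[Thm 9.1]{Mo2}, together with
Lemma \ref{threeKnots} and Theorem \ref{upperbound}, shows that they are just
the pairs for which $\bnm$ is not hyperbolic.

\begin{thebibliography}{CDHMMW}

\bibitem[Be]{Be} J. Berge, \emph{The knots in $D^2\times S^1$ which have
nontrivial Dehn surgeries that yield $D^2\times S^1$}, Topology Appl. Vol. 38
(1991), pp. 1--19.

\bibitem[BBCW]{BBCW} M. Boileau, S. Boyer, R. Cebanu, and G. S. Walsh,
\emph{Knot commensurability and the Berge conjecture}, Geom. Topol. Vol. 16
(2012), pp. 625--664.

\bibitem[CDHMMW]{CDHMMW} E. Chesebro, J. DeBlois, N. R. Hoffman, C. Millichap,
P. Mondal, and W. Worden, \emph{Dehn surgery and hyperbolic knot complements
without hidden symmetries}, Int. Math. Res. Not. (2023), No. 6, pp. 5293--5351.

\bibitem[CDM]{CDM} E. Chesebro, J. DeBlois, and P. Mondal, \emph{Generic
hyperbolic knot complements without hidden symmetries}, Comm. Anal. Geom.
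Vol. 31 (2023), pp. 2227--2268.

\bibitem[DM]{DM} W. D. Dunbar and G. R. Meyerhoff, \emph{Volumes of hyperbolic
3-orbifolds}, Indiana Univ. Math. J. Vol. 43 (1994), pp. 611--637.

\bibitem[FGGTV]{FGGTV} E. Fominykh, S. Garoufalidis, M. Goerner, V. Tarkaev,
and A. Vesnin, \emph{A census of tetrahedral hyperbolic manifolds}, Exp. Math.
Vol. 25 (2016), pp. 466--481.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Constructing lens spaces by
surgery on knots}, Math. Z. Vol. 175 (1980), pp. 33--51.

\bibitem[GHH]{GHH} O. Goodman, D. Heard, and C. Hodgson, \emph{Commensurators
of cusped hyperbolic manifolds}, Exp. Math. Vol. 17 (2008), pp. 283--306.

\bibitem[H1]{H1} N. Hoffman, \emph{Commensurability classes containing three
knot complements}, Algebr. Geom. Topol. Vol. 10 (2010), pp. 663--677. Numbering
as in arXiv:0905.1672.

\bibitem[H2]{H2} N. Hoffman, \emph{Small knot complements, exceptional
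surgeries, and hidden symmetries}, Algebr. Geom. Topol. Vol. 14 (2014),
pp. 3227--3258.

\bibitem[HMW]{HMW} N. R. Hoffman, C. Millichap, and W. Worden, \emph{Symmetries
and hidden symmetries of $(\epsilon,d_L)$-twisted knot complements},
arXiv:1909.10571.

\bibitem[J]{Jo} T. J\o rgensen, \emph{On discrete groups of M\"obius
transformations}, Amer. J. Math. Vol. 98 (1976), pp. 739--749.

\bibitem[JK]{JK} T. J\o rgensen and P. Klein, \emph{Algebraic convergence of
finitely generated Kleinian groups}, Quart. J. Math. Oxford (2) Vol. 33 (1982),
pp. 325--332.

\bibitem[Ma]{Ma} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie
Groups}, Springer, Berlin (1991).

\bibitem[Mo1]{Mo1} P. Mondal, \emph{Hidden symmetries and Dehn surgery on
tetrahedral links}, arXiv:2406.08456.

\bibitem[Mo2]{Mo2} P. Mondal, \emph{One-cusped Dehn fillings of the sisters of
the Whitehead and $6^2_2$ link complements}, arXiv:2607.08764.

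\bibitem[NR]{NR} W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic
manifolds}, in Topology '90, Ohio State Univ. Math. Res. Inst. Publ. 1,
de Gruyter (1992), pp. 273--310.

\bibitem[Re]{Re} A. W. Reid, \emph{Arithmeticity of knot complements},
J. London Math. Soc. (2) Vol. 43 (1991), pp. 171--184.

\bibitem[RW]{RW} A. W. Reid and G. S. Walsh, \emph{Commensurability classes of
2-bridge knot complements}, Algebr. Geom. Topol. Vol. 8 (2008), pp. 1031--1057.

\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of 3-manifolds},
lecture notes, Princeton University.

\end{thebibliography}
\end{document}
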